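# A short proof of the Tits alternative for the tame automorphism group of affine 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamy and Przytycki proved that, in characteristic zero, every subgroup of $\mathrm{Tame}(k^3)$ is virtually solvable or contains a non-abelian free group. We give a much shorter proof. Free subgroups come from random products, through two local-to-global estimates: one for degrees, and one for distances in the CAT(0) space of valuations. No classification of isometries, of cycles in links or of disc diagrams is needed.

## 1. Introduction

Let $k$ be a field of characteristic zero. The group $\mathrm{Tame}(k^3)$ is generated by the affine automorphisms of $k^3$ and the maps $(x_1+P(x_2,x_3),x_2,x_3)$. We write $F_2$ for the free group of rank two and $G^{(n)}$ for the $n$-th derived subgroup of $G$.

**Theorem.** *Every subgroup of $\mathrm{Tame}(k^3)$, finitely generated or not, is virtually solvable or contains $F_2$.*

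**Previous results.** The alternative is due to Tits [T] for linear groups and to Lamy [L] for $\mathrm{Aut}(\mathbb C^2)$. Lamy and Przytycki [LP2] constructed a two-dimensional CAT(0) space $X$ with an action of $\mathrm{Tame}(k^3)$. Osajda and Przytycki [OP] proved the alternative for finitely generated subgroups acting almost freely on $X$.

The Theorem itself is due to Lamy and Przytycki [LP3], and theirs is the only proof I know of. They develop a theory of rank one isometries of non-proper spaces and classify the short cycles in the vertex links of $X$. Using limits of relative disc diagrams, they then classify the isometries that are not of rank one and analyse pairs of their limit points. They also use the fixed point theorem of [NOP] and the alternative for $\mathrm{Aut}(k^2)$.

**What is new.** The proof below starts from the same space $X$. It uses none of those steps and no result of [LP3]. It rests on two estimates.

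* **Lemma 1.** A product of birational maps of $\mathbb P^3$ is nontrivial if little degree is lost between consecutive factors. This follows from two applications of Siu's inequality.
* **Lemma 3.** In $X$, geodesics along which degrees grow slowly are strongly contracting. This follows from the mirror equation for billiards. The proof needs only geodesics that avoid vertices, so links never appear.

Together they show that if a random walk on a subgroup has positive drift in $X$, then the subgroup contains $F_2$ (§5). Convexity handles zero drift (§6). Apart from facts (X1)–(X4) of §2, we quote only classical general results.

**Sources of ideas.** Lemma 1 adapts Xie's recursive inequalities for the iterates of one map [X]. It is an analogue of the avalanche principle of Goldstein and Schlag for matrices. Section 6 is inspired by Izeki's theorem on actions with zero drift [I], but we prove directly what we need. There we use Monod's notion of evanescence [M], and we produce affine functions by averaging, as Adams and Ballmann did. The first paragraph of the proof of Lemma 5 follows an idea of [LP3]. So does the compactness argument in §7, which is credited there to Sabok.

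## 2. The space $X$

We use [BH] for basic CAT(0) geometry. Let $E$ be the Euclidean plane $\{\beta\in\mathbb R^3:\sum\beta_i=0\}$, and let $E^+=\{\beta_1\ge\beta_2\ge\beta_3\}\subset E$. We always write $\alpha_i=e^{\beta_i}$. Let $\nu_\beta(P)$ be the degree of the polynomial $P$ when $x_i$ has weight $\alpha_i$. Thus $\nu_0$ is the ordinary degree. Put $(g\nu)(P)=\nu(P\circ g)$ and
$$X=\{g\nu_\beta:\ g\in \mathrm{Tame}(k^3),\ \beta\in E\}.$$
(In [LP2] the points are the homothety classes of the valuations $-g\nu_\beta$. By [LP2, §2], each class has just one representative of this form.) We identify $\beta\in E^+$ with $\nu_\beta$, and call the sets $gE^+$ *chambers*. The distance on $X$ is the infimum of the lengths of chains of Euclidean segments, each lying in a chamber.

Let $H$ be the group of triangular automorphisms $(ax_1+P(x_2,x_3),\,bx_2+Q(x_3),\,cx_3+d)$. Let $K$ and $K'$ be the groups of automorphisms of the respective forms
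$$(ax_1+bx_2+P(x_3),\ a'x_1+b'x_2+Q(x_3),\ cx_3+d),$$
$$(ax_1+P(x_2,x_3),\ bx_2+cx_3+d,\ b'x_2+c'x_3+d').$$
We quote four facts, which are also the starting point of [LP3].

**(X1)** [LP2, Théorème A, §2, Lemme 5.6] The space $X$ is complete and CAT(0), and chambers are isometrically embedded. Each orbit meets $E^+$ exactly once. This defines an invariant 1-Lipschitz map $\rho\colon X\to E^+$.

**(X2)** [LP2, Lemme 5.5] The union of the chambers containing a point $x$ is a neighbourhood of $x$.

**(X3)** [LP2, Propositions 3.2, 4.4] An element $(g_1,g_2,g_3)$ fixes $\beta\in E^+$ if and only if $\nu_\beta(g_i)\le\alpha_i$ for all $i$. The stabiliser of $\beta$ has a unitriangular normal subgroup, of derived length at most 3, with quotient contained in $\mathrm{GL}_3(k)$. The stabiliser lies in $H$ if $\alpha_1>\alpha_2>\alpha_3$, in $K$ if $\alpha_1=\alpha_2>\alpha_3$, and in $K'$ if $\alpha_1>\alpha_2=\alpha_3$.

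**(X4)** We have $\langle H,K\rangle=H*_{H\cap K}K$ [LP1, Proposition 3.5]. We also have $\langle H,K'\rangle=H*_{H\cap K'}K'$, by the Jung–van der Kulk theorem in the variables $x_2,x_3$.

**Cells.** Consider the curves $\alpha_i=m\alpha_j+m'\alpha_l$, where $\{i,j,l\}=\{1,2,3\}$ and $m,m'\ge0$ are integers. They form a locally finite family, and each is straight or strictly convex. They cut $E^+$ into *cells*: vertices (the points on two or more curves), open edges and open faces. The cells of $X$ are the translates of these.

By (X3), the stabiliser is constant on each cell, so a chamber that meets a cell contains it. With (X2), this gives the following.

* Faces are open in $X$.
* A compact set contains only finitely many vertices.
* Each fibre of $\rho$ is uniformly discrete.
* Each geodesic segment is a finite concatenation of segments lying in chambers.

**Degree functions.** For a non-constant polynomial $P$, define $\varphi_P\colon X\to\mathbb R$ by $\varphi_P(\nu)=\log\nu(P)$. The function $\beta\mapsto\varphi_P(g\nu_\beta)$ is a maximum of functions $\log\sum m_ie^{\beta_i}$, so it is convex and 1-Lipschitz on $E$. Hence $\varphi_P$ is 1-Lipschitz on $X$. Submultiplicativity of the degree gives
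$$\varphi_P(hg\nu_0)\le\varphi_P(h\nu_0)+\log\deg g. \tag{1}$$

## 3. A local-to-global principle for degrees

Let $A,B$ be nef divisors on a complex projective threefold, with $B^3>0$. Siu's inequality [Laz, Theorem 2.2.15] says that $tB-A$ is big for rational $t>3(A\cdot B^2)/B^3$. Intersecting with nef divisors $M,N$ gives
$$(A\cdot M\cdot N)\,(B^3)\le 3\,(A\cdot B^2)\,(B\cdot M\cdot N). \tag{2}$$

**Lemma 1.** *Let $f_1,\dots,f_r$, with $r\ge2$, be birational self-maps of $\mathbb P^3_k$, and let $D$ be an integer. Suppose that $\deg f_i^{\pm1}\le D$ and $\deg(f_{i+1}f_i)\ge16D^{3/2}$ for all $i$. Then $\deg(f_r\cdots f_1)>1$.*

*Proof.* The maps are defined over a finitely generated field, so we may assume $k=\mathbb C$. Put $h_0=\mathrm{id}$, $h_i=f_i\cdots f_1$ and $a_i=\deg h_i$. Choose a smooth projective model of $\mathbb P^3$ on which all the $h_i$ are morphisms. Let $L_i$ be the pullback of a hyperplane by $h_i$. These divisors are nef, and
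$$L_i\cdot L_j^2=\deg(h_ih_j^{-1}).$$

Apply (2) with $A=L_{i+1}$, $B=M=L_i$ and $N=L_{i-1}$. This gives $L_{i-1}\cdot L_i\cdot L_{i+1}\le3D^2$. For $B=L_{i+1}+DL_{i-1}$ we therefore have
$$L_i\cdot B^2\le D+6D^3+D^3\le 8D^3,\qquad B^3\ge3D^2\,(L_{i+1}\cdot L_{i-1}^2)\ge48D^{7/2}.$$
Now apply (2) with this $B$, with $A=L_i$ and with $M=N=L_0$. This gives
$$a_{i+1}+Da_{i-1}\ge2\sqrt D\,a_i .$$
So the sequence $c_i=a_iD^{-i/2}$ is convex. Since $c_2\ge16\sqrt D>c_1$, we get $c_r\ge c_2>1$. ∎

## 4. Slow degree growth forces contraction

Geodesics have unit speed. We first describe a geodesic $\sigma$ near a time $t_0$ at which it is not at a vertex. After a translation, $\sigma$ arrives at $\beta=\sigma(t_0)$ in $E^+$ and leaves in $gE^+$, where $g$ fixes $\beta$. Call $\sigma$ *straight* at $t_0$ if nearby it has the form $h\nu_{\beta(t)}$, with $h$ tame and $\beta(t)\in E$ affine in $t$. In that case every $\varphi_P\circ\sigma$ is convex near $t_0$.

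*Faces.* If $\beta$ lies in a face, then $\sigma$ is straight.

*Boundary edges.* Suppose that $\beta$ lies on an edge of $\partial E^+$. By (X3), the triangular elements fixing $\beta$ fix a neighbourhood of $\beta$ in $E^+$. By the Bruhat decomposition of $\mathrm{GL}_2$, either $g$ is such an element, or $g=h\iota h'$, where $h,h'$ are such elements and $\iota$ exchanges the two variables of equal weight. So $\sigma$ lies locally in $h(E^+\cup\iota E^+)$. The map $E\to X$, $\beta\mapsto h\nu_\beta$, is 1-Lipschitz, so $\sigma$ is straight.

*Interior edges.* Suppose that $\beta$ lies on an interior edge, contained in the curve $\alpha_1=m\alpha_2+m'\alpha_3$. (The only other possibility is $\alpha_2=m'\alpha_3$. It is the case $m=0$ with the first two variables exchanged.) Put
$$M=x_2^mx_3^{m'},\qquad h_c=(x_1+cM,x_2,x_3)\quad(c\in k).$$
By (X3), $g=h_ch$ for some $c$ and some $h$ fixing a neighbourhood of $\beta$ in $E^+$. For $c\neq0$, the fixed set of $h_c$ in $E^+$ is the convex side $\alpha_1\ge m\alpha_2+m'\alpha_3$. So a neighbourhood of $\beta$ in $X$ is a book. It consists of one copy of the convex side and, for each $c\in k$, a *page*, which is a copy of the other side.

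Either $\sigma$ stays locally in one chamber and is straight, or it passes from page $0$ to a page $c\ne0$. We call the second case a *bounce*. At a bounce, the velocities of $\rho\circ\sigma$ before and after $t_0$ have the same component along the edge, since $\sigma$ minimises length. So they are mirror images of each other. The bounce is *transverse* if they are not tangent to the edge.

**Lemma 2.** *Along a geodesic avoiding the vertices, the slope of $\varphi_P$ can decrease only at transverse bounces. At such a bounce it decreases by at most $2\kappa$, where $\kappa\geq 0$ is the curvature of the edge at that point.*

*Proof.* Consider a bounce, in the notation above. Put
$$r=m\alpha_2/\alpha_1,\qquad \mu=r(1-r)\in[0,\tfrac14],\qquad w=(1,-r,r-1).$$
The edge lies in the zero set of $\chi=\log(me^{\beta_2}+m'e^{\beta_3})-\beta_1$. At $\beta$ we have $\nabla\chi=-w$ and $|w|^2=2-2\mu$.

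Let $v$ be a unit tangent vector to the edge. Then $v_1=rv_2+(1-r)v_3$ lies between $v_2$ and $v_3$, so $3=\sum_{i<j}(v_i-v_j)^2\le2(v_2-v_3)^2$. Hence
$$\kappa=\frac{\mathrm{Hess}\,\chi(v,v)}{|w|}=\frac{\mu(v_2-v_3)^2}{|w|}\ge\mu .$$

Give $x_1,x_2,x_3$ the bidegrees $(m,m'),(1,0),(0,1)$. This bigrading is preserved by $h_c$ and refines the grading by $\nu_\beta$. Choose a bihomogeneous component of $P$ of weight $N=\nu_\beta(P)$. Write it as $x_2^px_3^{p'}F(x_1/M)$, where $F$ is a polynomial in one variable. Let $i$ and $j$ be the orders of vanishing of $F$ at $0$ and at $c$. Since $i+j\le\deg F$, we have
$$(i+j)m\le p,\qquad (i+j)m'\le p'. \tag{3}$$

The monomial $x_2^px_3^{p'}(x_1/M)^i$ occurs in $P$, and $x_2^px_3^{p'}(x_1/M)^j$ occurs in $P\circ h_c$. The logarithms of their weights bound $\varphi_P$ from below on pages $0$ and $c$ respectively, with equality at $\beta$. Their gradients in $\mathbb R^3$ at $\beta$ are
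$$z+\frac{i\alpha_1}{N}w\quad\text{and}\quad z+\frac{j\alpha_1}{N}w,\qquad\text{where } z=\frac{(0,\,p\alpha_2,\,p'\alpha_3)}{N}.$$
Put $s=(i+j)\alpha_1/N$. By (3), $z_2\ge sr$ and $z_3\ge s(1-r)$. Thus $s\le z_2+z_3=1$ and $-\langle z,w\rangle\ge s(1-2\mu)$.

Let $\xi$ be the incoming velocity and put $\tau=\langle\xi,w\rangle\in[0,\sqrt2]$. The outgoing velocity is $\xi'=\xi-\tau w/(1-\mu)$, and $\langle\xi',w\rangle=-\tau$. So the outgoing slope minus the incoming slope is at least
$$\langle z,\xi'-\xi\rangle-s\tau\ \ge\ s\tau\,\frac{1-2\mu}{1-\mu}-s\tau\ =\ -\frac{s\tau\mu}{1-\mu}.$$
This bound is zero if $\tau=0$, and it is always at least $-2\mu\ge-2\kappa$. ∎

So the functions $\varphi_P$ fail to be convex only where a curved mirror disperses geodesics. The next lemma exploits this.

**Lemma 3.** *Let $q\in X$ and $R>0$. Let $\pi_t$ be the projection onto the closed ball of radius $t$ about $q$. Let $[b,b']$ be a segment at distance at least $3R$ from $q$. Suppose that*
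$$\varphi_P(\pi_{2R}y)-\varphi_P(\pi_Ry)\le R/4$$
*for all $y\in[b,b']$ and all non-constant $P$. Then $d(\pi_Rb,\pi_Rb')\le\frac{10}R\,d(b,b')$.*

*Proof.* Suppose not. Parametrise $[b,b']$ by arc length as $y(s)$, and put $f(s)=d(\pi_Rb,\pi_Ry(s))$. This function is Lipschitz, so $f'>10/R$ on a set of positive measure.

*Choice of a geodesic.* The union of the segments $[q,y(s)]$ is compact, so it contains finitely many vertices. Let $v$ be one of them with $d(q,v)\ge R$. On the set of $s$ with $v\in[q,y(s)]$, the function $f$ is constant. A level set of $f$ contains only countably many points where $f'$ exists and is non-zero, since they are isolated in it. So we can choose $s$ such that $f'(s)>10/R$ and the geodesic $\sigma(t)=\pi_ty(s)$ avoids the vertices for $t\ge R$.

Take $s_j\to s$ with $\varepsilon_j=|s_j-s|>0$, and put $\sigma_j(t)=\pi_ty(s_j)$. The functions $d(\sigma_j(t),\sigma(t))/\varepsilon_j$ on $[0,3R]$ are convex, vanish at $0$, and take values in $[0,1]$. A subsequence converges pointwise to a function $J$ with the same properties, and $J(R)\ge f'(s)$. Therefore
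$$J\ge10/R\quad\text{and}\quad 0\le J'\le1/R\qquad\text{on }[R,2R]. \tag{4}$$

*The mirror equation.* Let $t_0\in(R,2R)$ be the time of a transverse bounce of $\sigma$, at angle $\theta$ with the edge. Fix a small interval around $t_0$. For large $j$, the restriction of $\sigma_j$ to it joins the same two pages of the book. So it consists of two segments meeting at a bounce.

Along a subsequence, $(\rho\sigma_j-\rho\sigma)/\varepsilon_j$ converges on each side of $t_0$ to an affine vector field. This field has norm $J$, since faces are open in $X$. It is perpendicular to $\rho\sigma$, since $d(q,\sigma_j(t))=d(q,\sigma(t))$ and the gradient of $d(q,\cdot)$ at $\sigma(t)$ is the velocity of $\sigma$.

To first order, the bounce point thus moves along the edge by $\varepsilon_jJ(t_0)/\sin\theta$. The normal to the edge turns by $\kappa$ times this amount. That adds twice this angle to the deviation of the reflected ray, directed away from $\rho\sigma$ because the obstacle is convex. We obtain the mirror equation of dispersing billiards [ChM, Chapter 3]:
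$$J'(t_0+)-J'(t_0-)=\frac{2\kappa J(t_0)}{\sin\theta}.$$
By (4), the sum of $2\kappa$ over all transverse bounces in $(R,2R)$ is at most $1/10$.

*Conclusion.* Suppose that $\sigma$ leaves $\sigma(R)$ in the chamber $hE^+$ with velocity $\xi$. As $\xi$ is a unit vector with zero sum, some coordinate $\xi_l$ is at least $1/\sqrt6>0.4$. For $P=x_l\circ h^{-1}$ we have $\varphi_P(h\nu_\beta)=\beta_l$. So $\varphi_P\circ\sigma$ has slope greater than $0.4$ just after time $R$. By Lemma 2, its slope stays above $0.3$ up to time $2R$. This contradicts the hypothesis for $y=y(s)$. ∎

## 5. Positive drift gives a free subgroup

Let $G<\mathrm{Tame}(k^3)$ be generated by a finite symmetric set $S$. Let $w_n$ be the product of $n$ independent uniformly chosen elements of $S$. By Kingman's subadditive ergodic theorem, there are constants $\ell_{\deg},\ell_X\ge0$ such that
$$\tfrac1n\log\deg w_n\to\ell_{\deg},\qquad \tfrac1n\,d(\nu_0,w_n\nu_0)\to\ell_X$$
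in probability and in mean.

**Proposition 4.** *If $G$ does not contain $F_2$, then $\ell_{\deg}=\ell_X=0$.*

*Proof.* Take eight independent copies $g_1,\dots,g_8$ of $w_n$. A product $u$ of $j\le4$ letters $g_i^{\pm1}$ with distinct indices has the law of $w_{jn}$. There are finitely many such products. So for each $n$ we can choose $g_1,\dots,g_8\in G$ in such a way that all these products satisfy
$$\log\deg u=jn\ell_{\deg}+o(n),\qquad d(\nu_0,u\nu_0)=jn\ell_X+o(n). \tag{5}$$

Spell out a nontrivial reduced word in $g_1g_2g_3g_4$ and $g_5g_6g_7g_8$ as $u_1\cdots u_r$, with letters $g_i^{\pm1}$. Any four consecutive letters have distinct indices. Assuming that one of the drifts is positive, we show that $u_1\cdots u_r\ne1$ for all $n$ beyond a bound independent of the word. This gives $F_2<G$.

*Case 1: $\ell_{\deg}>0$.* By (5), Lemma 1 applies for large $n$, with $D=\lceil e^{1.1\,n\ell_{\deg}}\rceil$.

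*Case 2: $\ell_{\deg}=0<\ell_X$.* Put $R=n\ell_X$ and $p_i=u_1\cdots u_i\nu_0$, with $p_0=\nu_0$. All error terms below are uniform in the word, the indices and $P$. By (1) and (5),
$$d(p_i,p_j)=|i-j|R+o(R)\quad(|i-j|\le4),\qquad |\varphi_P(p_i)-\varphi_P(p_{i+1})|=o(R).$$
The comparison triangles are almost degenerate, so the CAT(0) inequality gives:

$(*)$ If $j$ is strictly between $i$ and $l$, and $|i-l|\le4$, then $p_j$ is within $o(R)$ of the point of $[p_i,p_l]$ at distance $|i-j|R$ from $p_i$.

Put $s_i=\big(d(p_0,p_i)-d(p_0,p_{i-1})\big)/R$ and $\delta=10^{-4}$. We prove by induction that $s_i\ge1-\delta$ for all $i$, provided $n$ is large. This implies $p_r\ne p_0$. For $i\le4$ we have $s_i=1+o(1)$.

Let $i\ge5$. By $(*)$ and convexity of $d(p_0,\cdot)$ on $[p_{i-2},p_i]$,
$$s_i\ge s_{i-1}-o(1)\ge1-\delta-o(1).$$
Put $q=p_i$ and $b=p_{i-4}$. Since $d(q,p_0)\ge5(1-\delta)R-o(R)>d(q,b)$, there is $b'\in[q,p_0]$ with $d(q,b')=d(q,b)$. Let $\gamma$ be the comparison angle at $q$ between $b$ and $p_0$. Then
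$$d(q,b)\cos\gamma\ \ge\ d(p_0,q)-d(p_0,b)\ \ge\ 4(1-\delta)R-o(R).$$
So $\cos\gamma\ge1-\delta-o(1)$, and
$$d(b,b')\le d(q,b)\sqrt{2-2\cos\gamma}\le0.06R .$$

In particular, $[b,b']$ is at distance more than $3R$ from $q$. Let $y\in[b,b']$. By $(*)$, the points $\pi_Ry$ and $\pi_{2R}y$ are within $0.06R+o(R)$ of $p_{i-1}$ and $p_{i-2}$ respectively. Hence
$$\varphi_P(\pi_{2R}y)-\varphi_P(\pi_Ry)\le0.12R+o(R)\le R/4 .$$
Lemma 3 gives $d(\pi_Rb,\pi_Rb')\le1$. Thus $p_{i-1}$ is within $o(R)$ of $\pi_Rb'$, which is the point of $[p_i,p_0]$ at distance $R$ from $p_i$. Therefore $s_i\ge1-o(1)\ge1-\delta$. ∎

Case 1 applies equally to any finitely generated group of birational maps of $\mathbb P^3_k$.

## 6. Groups without free subgroups

A group of isometries is *locally elliptic* if each of its finitely generated subgroups fixes a point. Every finitely generated subgroup of $G^{(n)}$ lies in $G_1^{(n)}$ for some finitely generated $G_1<G$. So, to prove that $G^{(n)}$ is locally elliptic, we may assume that $G$ is finitely generated.

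A finitely generated group without $F_2$ that acts on a real tree fixes a point, fixes an end, or preserves a line [CM, §2]. If it fixes an end, each element of its derived subgroup fixes a ray towards that end. The isometry group of a line is metabelian. Hence:

**(T)** If a group $G$ without $F_2$ acts on a real tree, then $G^{(2)}$ is locally elliptic on it.

In the next two lemmas, $G$ and $S$ are as in §5. We consider the closed convex sets
$$\Omega_D=\{x\in X:\ d(x,sx)\le D\text{ for all }s\in S\}.$$

**Lemma 5.** *If $G$ does not contain $F_2$ and some $\Omega_D$ is unbounded, then $G^{(2)}$ is locally elliptic on $X$.*

*Proof.* Suppose first that $\rho(\Omega_D)$ is unbounded. Then for some $x\in\Omega_D$, the point $\rho(x)$ is at distance more than $D$ from one of the two boundary rays of $E^+$. After conjugating $G$, assume $x\in E^+$. For $s\in S$, follow the geodesic $[x,sx]$. This gives chambers $h_0E^+,\dots,h_rE^+$ with $h_0=1$ and $h_r=s$, such that consecutive ones share a point whose image under $\rho$ is off that ray. Applying (X3) to the elements $h_i^{-1}h_{i+1}$, we get $G<\langle H,K\rangle$ or $G<\langle H,K'\rangle$, according to the ray.

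By (X4) and (T), each finitely generated subgroup of $G^{(2)}$ is then conjugate into $H$, $K$ or $K'$. By (X3), a finitely generated subgroup of one of these groups fixes the point with weights proportional to $(m^2,m,1)$, $(m,m,1)$ or $(m,1,1)$ respectively, for large $m$.

Now suppose that $\rho(\Omega_D)$ is bounded. Choose segments of length $2n$ in $\Omega_D$. Let $X_\omega$ be an ultralimit of $X$, without rescaling, based at their midpoints. It is a complete CAT(0) space on which $G$ acts, and $\rho$ induces a continuous map $X_\omega\to E^+$. A point over $\beta$ can be represented by a sequence in $\rho^{-1}(\beta)$, by moving each term inside a chamber. Since $\rho^{-1}(\beta)$ is uniformly discrete, we obtain two facts:

1. The fibres of $X_\omega\to E^+$ are uniformly discrete.
2. A finitely generated subgroup of $G$ that fixes a point of $X_\omega$ fixes a point of $X$.

The segments converge to an oriented line, which each element of $G$ maps to a parallel line with the same orientation. The union of all lines parallel to it is a convex set $T\times\mathbb R$ [BH, II.2.14]. The group $G$ acts on both factors, and by translations on $\mathbb R$.

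We claim that $T$ is a real tree. Otherwise it contains a circle. The geodesics from one point to this circle form a compact set $Q$ in which the circle is contractible. By classical dimension theory [HW], $\dim Q\ge2$, so $\dim(Q\times[0,1])\ge3$, and such a compact space has no continuous finite-to-one map to the plane. This contradicts fact 1. Now (T) and fact 2 finish the proof. ∎

A function on a convex set is *affine* if it is affine on every geodesic. We need three standard properties of complete CAT(0) spaces; see [M, Theorem 14] and [S].

* A nested family of nonempty bounded closed convex sets has nonempty intersection.
* In a quadrilateral, the sum of the squares of the diagonals is at most the sum of the squares of the sides.
* A finite family of points $y_s$ has a barycentre $z$ in its closed convex hull. Writing $\operatorname{avg}$ for the average over $s$, we have $\Phi(z)\le\operatorname{avg}\Phi(y_s)$ for every continuous convex function $\Phi$. Moreover, for every point $x$,
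$$d(x,z)^2+\operatorname{avg}d(z,y_s)^2\le\operatorname{avg}d(x,y_s)^2. \tag{6}$$

**Lemma 6.** *Suppose that $\ell_X=0$ and all the sets $\Omega_D$ are bounded. Then every nonempty closed convex $G$-invariant set contains a minimal one $Y$. For $y_0\in Y$, the pointwise closure of the family of functions $d_p=d(p,\cdot)-d(p,y_0)$ on $Y$, where $p\in Y$, contains an affine function.*

*Proof.* The energy $e(x)=\operatorname{avg}_{s\in S}d(x,sx)^2$ is continuous and convex, with bounded sublevel sets. So it attains a minimum on every nonempty closed convex set. Let $X_0$ be the bounded closed convex set where it is minimal on $X$. Projection to an invariant closed convex set does not increase $e$, so every nonempty such set meets $X_0$. Zorn's lemma now provides $Y$.

For $y\in Y$, let $\Psi_j(y)$ be the expectation of $d(w_jy_0,y)$. Since $S$ is symmetric, $\operatorname{avg}\Psi_j(sy)=\Psi_{j+1}(y)$. The functions
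$$\Phi_n=\frac1n\sum_{j=0}^{n-1}\big(\Psi_j-\Psi_j(y_0)\big)$$
are convex combinations of the $d_p$. They satisfy
$$\operatorname{avg}\Phi_n(sy)-\Phi_n(y)=\frac{\Psi_n(y)-\Psi_0(y)}n\longrightarrow\ell_X=0 .$$
The 1-Lipschitz functions vanishing at $y_0$ form a compact set for pointwise convergence. So $(\Phi_n)$ has a cluster point $\Phi$. It is convex and 1-Lipschitz, and
$$\operatorname{avg}\Phi(sy)=\Phi(y)\qquad\text{for all }y\in Y. \tag{7}$$

We claim that every nonempty sublevel set $Z$ of $\Phi$ meets $X_0$. Let $y$ minimise $e$ on $Z$, and let $z$ be the barycentre of the points $sy$. By (7), $z\in Z$. So the midpoint $m$ of $[y,z]$ lies in $Z$. Convexity of the metric, symmetry of $S$ and (6) give
$$e(m)\le\tfrac12\operatorname{avg}\big(d(y,sz)^2+d(z,sy)^2\big)=\operatorname{avg}d(z,sy)^2\le e(y)-d(y,z)^2 .$$
Thus $z=y$. For any $x\in X$, inequality (6) and the quadrilaterals $x,y,sy,sx$ now give
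$$d(x,y)^2+e(y)\le\tfrac12\operatorname{avg}\big(d(x,sy)^2+d(y,sx)^2\big)\le d(x,y)^2+\tfrac12\big(e(x)+e(y)\big).$$
Hence $e(y)\le e(x)$, which proves the claim.

It follows that $\Phi$ attains its infimum on $Y$. By (7), the set where it does so is $G$-invariant. Since $Y$ is minimal, $\Phi$ is constant.

Take finitely many segments $[y_i,y_i']\subset Y$ with midpoints $m_i$, and put
$$\Delta(f)=\sum_i\big(f(y_i)+f(y'_i)-2f(m_i)\big).$$
This is nonnegative for convex $f$, and $\Delta(\Phi)=0$. So $\inf_n\Delta(\Phi_n)=0$, and hence $\inf_p\Delta(d_p)=0$. By compactness, some function in the closure of the $d_p$ is annihilated by every such $\Delta$. That function is affine. ∎

Define the *dimension* of a nonempty convex subset of $X$ as the largest dimension of its intersection with a chamber.

**Proposition 7.** *Let $G<\mathrm{Tame}(k^3)$ be a group without $F_2$ that preserves a nonempty closed convex subset of $X$ of dimension at most $n$. Then $G^{(3n)}$ is locally elliptic.*

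*Proof.* We use induction on $n\le 2$. A convex set of dimension $0$ is a point, so let $n\ge1$. We may assume that $G$ is finitely generated. By Proposition 4, $\ell_X=0$. By Lemma 5, we may assume that all the $\Omega_D$ are bounded. Lemma 6 then provides an invariant subset $Y$ and an affine function $\psi$ on it, with $\psi(y_0)=0$. By induction, we may assume $\dim Y=n$.

We claim that every convex $Z\subset Y$ of dimension $n$ contains a Euclidean $n$-ball $U$ which is also a closed metric ball of $Y$, of the same radius $r>0$. Indeed, choose a closed Euclidean $n$-ball $U\subset Z$ inside a single cell. Any chamber that meets $U$ contains $U$. Its intersection with $Y$ is convex of dimension $n$, so lies in the affine span of $U$. Hence a geodesic of $Y$ starting at the centre of $U$ stays in $U$ for time $r$. This proves the claim.

Apply the claim with $Z=Y$. Each $d_p$ varies by at least $r$ on $U$. So does $\psi$, because pointwise convergence of 1-Lipschitz functions is uniform on the compact set $U$. Thus $\psi$ is not constant.

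An affine function on $Y$ is determined by its restriction to any ball of $Y$. By the claim, the nonempty closed convex set $\psi^{-1}(0)$ therefore has dimension less than $n$. For the same reason, the space $V$ of Lipschitz affine functions on $Y$ has dimension at most 3.

The group $G$ acts on $V$, fixes the constants, and preserves the Lipschitz norm on $V/\mathbb R$. So it acts on $V/\mathbb R$ through a subgroup of $\mathrm O(2)$, which is metabelian. The elements acting trivially on $V/\mathbb R$ act on $V$ through an abelian group. Hence $G^{(3)}$ fixes $\psi$ and preserves $\psi^{-1}(0)$. Apply the induction hypothesis to $G^{(3)}$. ∎

## 7. Proof of the Theorem

Let $G<\mathrm{Tame}(k^3)$ be any subgroup without $F_2$. By Proposition 7 applied to $X$, the group $N=G^{(6)}$ is locally elliptic.

By Tits's theorem [T] and the Mal'cev–Platonov bound [W, Chapters 3 and 10], there is an integer $m$ with the following property: every subgroup of $\mathrm{GL}_3(k)$ without $F_2$ has a subgroup of index at most $m$ that is triangularisable over $\bar k$. By (X3), each finitely generated $N_1<N$ therefore has a homomorphism to the symmetric group $S_m$ whose kernel has derived length at most 6.

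For each such $N_1$, consider the maps $N\to S_m$ that restrict to such a homomorphism on $N_1$. These sets are closed in the compact space $(S_m)^N$ and have the finite intersection property. A common element is a homomorphism $N\to S_m$ whose kernel has derived length at most 6. So $N$ is virtually solvable.

Let $N_0$ be the largest solvable normal subgroup of $N$. It is normal in $G$, and $N/N_0$ is finite. The centraliser of $N/N_0$ in $G/N_0$ has finite index. It is solvable, because it meets $N/N_0$ in an abelian group and $G/N$ is solvable. Its preimage in $G$ is a solvable subgroup of finite index. ∎
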